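\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Semi}{{\mathbb R}^n_+}
\newcommand{\Mm}{\mathcal{M}^-_{\lambda,\Lambda}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title[The critical exponent for Pucci's inequality in halfspaces]{The critical Liouville exponent for Pucci's extremal inequality in halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mm$ be Pucci's minimal operator and let $\om=\Lambda/\lambda>1$. The inequality $\Mm(D^2u)+u^p\le0$ has no positive solution in a halfspace of ${\mathbb R}^n$ exactly when $-1\le p\le p^*$, where $p^*=\frac{\om n+1-\delta}{\om n-1-\delta}$. For $n\ge3$ the known information was $0\le\delta\le\om-1$. We prove that $\frac{\kappa}{\sqrt n+3/2}<\delta<\frac{\kappa}{\sqrt{n-1}}$, with an explicit and asymptotically optimal constant $\kappa=\kappa(\om)$. In every dimension we obtain $p^*$ as the common limit of two monotone sequences defined by quadratures. We also compute three terms of the expansion of $\delta$ for large $n$, uniformly in $\om$. The proofs rest on a first order equation for the singular homogeneous solution, and on an explicit corrector which turns it into a perturbed Riccati equation.
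\end{abstract}

\maketitle

\section{Introduction}

We study positive viscosity solutions of
\begin{equation}\label{main}
\Mm(D^2u)+u^p\le0\qquad\hbox{in }\ \Semi=\{x\in{\mathbb R}^n: x_n>0\},\quad n\ge2 .
\end{equation}
Here $\Mm(M)=\lambda\sum_{\mu_i>0}\mu_i+\Lambda\sum_{\mu_i<0}\mu_i$, the $\mu_i$ are the eigenvalues of $M$, and
$$\om=\Lambda/\lambda>1 .$$
Any operator $F$ with ellipticity constants $\lambda,\Lambda$ and $F(x,O)=0$ dominates $\Mm$. A nonexistence theorem for \eqref{main} therefore applies to every equation $F(x,D^2u)+u^p=0$ in this class.

We shall use three known facts.

\smallskip
\noindent(K1) (Miller \cite{M}; Armstrong, Sirakov and Smart \cite[Theorems 1 and 2]{ASS}.) There is a unique $\alpha>0$ for which $\Mm(D^2\Phi)=0$ has a positive solution in $\Semi$ that is homogeneous of degree $-\alpha$ and vanishes on $\partial\Semi\setminus\{0\}$. This solution is classical, and $\Phi=|x|^{-\alpha}\phi(\theta)$ with $\theta=\arccos(x_n/|x|)$ and $\phi\in C^2([0,\pi/2])$. One has $\phi'(0)=\phi(\pi/2)=0$ and, by Hopf's lemma, $\phi'(\pi/2)<0$.

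\smallskip
\noindent(K2) (Armstrong and Sirakov \cite[Theorem 5.1]{AS}, as adapted to $\Mm$ in \cite[Section 1]{L1}.) Inequality \eqref{main} has no positive solution if and only if $-1\le p\le p^*:=1+2/\alpha$.

\smallskip
\noindent(K3) $\om(n-1)\le\alpha\le\om n-1$. The lower bound is from \cite{M} and the upper bound is due to Leoni \cite{L1}.

\smallskip
The upper bound in (K3) gives the main theorem of \cite{L1}, namely nonexistence for $-1\le p\le\frac{\om n+1}{\om n-1}$. We measure the distance of that result from the optimal one by
$$
\delta=\om n-1-\alpha\in[0,\om-1],\qquad\hbox{so that}\qquad p^*=\frac{\om n+1-\delta}{\om n-1-\delta}.
$$
For $n=2$ the equation for $\phi$ is autonomous. After earlier work of Oddson, it was integrated by Leoni \cite{L2}, who found an explicit transcendental equation for $\alpha$. As noted in \cite{L2}, the equation is no longer autonomous when $n\ge3$, and in these dimensions we know of no improvement of (K3).

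Our first result improves both bounds, for all $n\ge3$ and all $\om>1$. Set
$$
\kappa=\sqrt{\frac{2\om}{\pi}}\left(1+\frac{\om-2}{\sqrt{\om-1}}\arctan\sqrt{\om-1}\right)
=\sqrt{\frac8\pi}\,(\om-1)\int_0^1\frac{(1-v^2)\,dv}{\sqrt{1-(1-1/\om)v^2}} .
$$
The last integral lies between $2/3$ and $\pi/4$, so
\begin{equation}\label{kappa}
1.06\,(\om-1)<\kappa<1.26\,(\om-1).
\end{equation}

\begin{theorem}\label{T1}
Let $n\ge3$. Then
$$\frac{\kappa}{\sqrt n+3/2}<\delta<\frac{\kappa}{\sqrt{n-1}}.$$
Consequently, \eqref{main} has no positive solution if
$$-1\le p\le 1+\frac{2}{\om n-1-\kappa/(\sqrt n+3/2)},$$
and it has positive solutions if $p\ge1+\dfrac{2}{\om n-1-\kappa/\sqrt{n-1}}$.
\end{theorem}

The remaining interval is covered by the next theorem, which needs some notation. For $y,\eta>0$ let $r(y,\eta)$ be the positive root of
\begin{equation}\label{r}
r^2+(\om+\eta)y^2r=\om y^2 .
\end{equation}
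It is increasing in $y$, decreasing in $\eta$, and smaller than $1$. For $0\le t<1$ put
\begin{align*}
D_t(y,\nu)&=\nu y^2+n-t-1+(\om-1)(n-t)\Big[1-r\Big(y,\frac{1+\nu}{n-t}\Big)\Big],\\
\nu_t(y,\tau)&=1-t-(n-2)\min\Big\{\frac{\tan\tau}{y},\frac{1-t}{n-1}\Big\},
\end{align*}
where $\tan\tau$ means $+\infty$ if $\tau\ge\pi/2$. Starting from $\underline\tau_0\equiv0$ and from $\overline\tau_0\equiv\pi/2$, define two sequences $\underline\tau_j$ and $\overline\tau_j$ by the rule
\begin{equation}\label{iter}
\tau_{j+1}(y)=\int_0^y\frac{dv}{D_t\big(v,\nu_t(v,\tau_j(v))\big)} .
\end{equation}
Finally, let $\underline\Psi_j(t)=\underline\tau_j(+\infty)$ and $\overline\Psi_j(t)=\overline\tau_j(+\infty)$.

\begin{theorem}\label{T2}
Let $n\ge2$. For every $j\ge1$, the equations $\overline\Psi_j(t)=\pi/2$ and $\underline\Psi_j(t)=\pi/2$ have unique roots in $[0,1)$, denoted by $\underline d_j$ and $\overline d_j$ respectively. They satisfy
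$$
0<\underline d_1\le\underline d_2\le\dots\le\frac\delta\om\le\dots\le\overline d_2\le\overline d_1,\qquad \overline d_j-\underline d_j\le K\rho^j,
$$
where $K$ and $\rho<1$ depend only on $n$ and $\om$. In particular, for $p=1+\frac2{\om(n-t)-1}$ with $0\le t<1$, inequality \eqref{main} has no positive solution if and only if $\underline\Psi_j(t)\le\pi/2$ for all $j$.
\end{theorem}

The first step is an elementary integral. In low dimensions it is the more useful Liouville criterion.

\begin{corollary}\label{C1}
Let $n\ge2$, $p>1$ and $L=\om(n-1)$, and suppose that $\beta=\frac{p+1}{p-1}>L$. Then \eqref{main} has no positive solution provided that
\begin{equation}\label{first}
\int_0^1\frac{\sqrt\om\,(1+v^2)\,dv}{\frac{\beta-L}{L+1}(1-v^2)^2+\frac{n\beta-L-1}{n-1}\,v^2+(\om-1)\beta v^4}\le\frac\pi2 .
\end{equation}
\end{corollary}

For $n=2$ the iteration is stationary after one step, and \eqref{first} is the sharp condition of \cite{L2}. For large $n$ we have the following expansion.

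\begin{theorem}\label{T3}
As $n\to\infty$, uniformly with respect to $\om>1$,
$$
\delta=\frac{\kappa}{\sqrt n}\left[1-(1-\log2)\frac{\kappa}{\om\sqrt n}-\frac{\om-1}{2\om}\,\frac{\log n}{n}+O\Big(\frac1n\Big)\right].
$$
\end{theorem}

This determines $p^*$ up to $O((\om-1)\om^{-2}n^{-7/2})$, whereas (K3) leaves a gap of order $(\om-1)\om^{-2}n^{-2}$. We do not obtain a finite closed formula for $p^*$ when $n\ge3$: Theorem \ref{T2} gives it as a limit. The logarithm above does show that no formula algebraic in $n$ exists (Corollary \ref{C2}).

The reduction to an ordinary differential equation goes back to \cite{M}. The variable $g$ of Section 3 extends the parameter used in \cite{L2} for $n=2$. Riccati substitutions, monotone successive approximations and boundary layer correctors are classical tools. The analogous exponent for the $p$-Laplacian is studied by shooting and by test functions in \cite{LMTW}.

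In Section 2 we derive the first order equation and prove Theorem \ref{T2}. In Section 3 we construct the corrector and prove Theorem \ref{T1}. Section 4 contains the proof of Theorem \ref{T3}.

\section{A first order equation and a formula for the critical exponent}

Throughout the paper primes denote derivatives in $\theta$, and we write
$$
C=\cot\theta,\qquad m=n-2,\qquad \sigma=\frac1\om,\qquad \ep=1-\sigma,\qquad d=\frac\delta\om,\qquad a=1-d,
$$
$$
B=n-d=\frac{\alpha+1}{\om},\qquad k=\frac{n-1}{a},\qquad \gamma=\frac{Bd}{a}=k+1-B .
$$
By (K3), $0\le d\le\ep<1$, so $a>0$ and $B>n-1$.

In a polar orthonormal frame, $|x|^{\alpha+2}D^2\Phi$ is the direct sum of
\begin{equation}\label{hess}
\begin{pmatrix}\alpha(\alpha+1)\phi&-(\alpha+1)\phi'\\ -(\alpha+1)\phi'&\phi''-\alpha\phi\end{pmatrix}
\qquad\hbox{and}\qquad (C\phi'-\alpha\phi)\,I_m .
\end{equation}

\begin{lemma}\label{L1}
One has $\phi'<0$ in $(0,\pi/2]$. The function $Y=-\alpha\phi/\phi'$ satisfies $Y/C\to k$ as $\theta\to0$, and $Y/C\to\alpha$ as $\theta\to\pi/2$.
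\end{lemma}

\begin{proof}
At $\theta=0$ the eigenvalues in \eqref{hess} are $\alpha(\alpha+1)\phi$ and, with multiplicity $n-1$, $\phi''-\alpha\phi$. The equation forces the latter to be negative, and then gives $\phi''(0)=-\alpha\phi(0)/k<0$.

If $\phi'$ had a first zero in $(0,\pi/2)$, we would have $\phi''\ge0$ there. Then \eqref{hess} would give
$$|x|^{\alpha+2}\Mm(D^2\Phi)\ge\lambda\alpha\phi\,(\alpha+1-\om(n-1))>0,$$
which is false. The two limits follow from the value of $\phi''(0)$ and from $\phi'(\pi/2)<0=\phi(\pi/2)$.
\end{proof}

On $(0,\pi/2)$ define
$$
H=Y-kC,\qquad \nu=a-\frac{mC}{Y}=\frac{C+aH}{Y},\qquad \eta=\frac{1+\nu}{B}=1-\frac mB\Big(1+\frac CY\Big).
$$
By Lemma \ref{L1}, $H=o(C)$ as $\theta\to0$, and $H\to0$ as $\theta\to\pi/2$.

\begin{lemma}\label{L2}
In $(0,\pi/2)$ we have $H\ge0$, and hence $\frac a{n-1}\le\nu\le a$. With $r=r(Y,\eta)$ and $q=1-r$,
\begin{gather}
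-Y'=D:=\nu Y^2+B-1+(\om-1)Bq,\label{Y}\\
H'+nCH+aH^2+(\om-1)Bq=\gamma.\label{H}
\end{gather}
\end{lemma}

\begin{proof}
We first prove the two equations at the points where $\eta>0$. Divide \eqref{hess} by $\alpha(\alpha+1)\phi$. The $2\times2$ block then has first row $(1,1/Y)$ and last entry $\frac1{\om B}\big(\frac{Y'+\alpha}{Y^2}-1\big)$. Its eigenvalues satisfy $(\mu_1-1)(1-\mu_2)=Y^{-2}$, so
$$\mu_1=1+\frac r{Y^2},\qquad \mu_2=1-\frac1r\qquad\hbox{for some } r>0 .$$
The remaining eigenvalue is $\mu_3=-(1+C/Y)/(\om B)<0$, and $\mu_1+\om m\mu_3=r/Y^2+\eta>0$. The equation therefore forces $\mu_2<0$, and it reads
$$\frac r{Y^2}+\eta+\om\Big(1-\frac1r\Big)=0 .$$
This says that $r=r(Y,\eta)$. The last entry of the block also equals $\mu_1+\mu_2-1=\ep r/Y^2-\sigma\eta$, which gives \eqref{Y}. Since $\nu Y^2=kC^2+nCH+aH^2$ and $C'=-1-C^2$, \eqref{H} follows.

Now $\eta>0$ wherever $H\ge0$, and $\eta\to\frac1{n-1}$ as $\theta\to0$. It remains to show that $H\ge0$. At an interior zero of $H$, \eqref{H} gives $H'=h$, where
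$$h(\theta)=\gamma-(\om-1)B\Big[1-r\Big(kC,\frac1{n-1}\Big)\Big].$$
This function is strictly decreasing and extends continuously to $[0,\pi/2]$, with $h(\pi/2)=k-\alpha$. Suppose that $(\theta_-,\theta_+)$ is a component of $\{H<0\}$.

If $\theta_+<\pi/2$, then $h(\theta_+)=H'(\theta_+)\ge0$. If $\theta_+=\pi/2$, then $h(\theta_+)=-\lim H/C\ge0$.

If $\theta_->0$, then $h(\theta_-)=H'(\theta_-)\le0$. If $\theta_-=0$, then near $0$ equation \eqref{H} gives
$$H'=h(0)+o(1)+(n+o(1))\,C|H| .$$
Were $h(0)>0$, the positive function $|H|\sin^{3/2}\theta$ would be nonincreasing near $0$, contradicting $H=o(C)$. Hence $h(0)\le0$.

In all cases $h(\theta_-)\le0\le h(\theta_+)$, which is impossible because $h$ is strictly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $F_t(y,\tau)=1/D_t(y,\nu_t(y,\tau))$. Both $\nu_t$ and
$$\frac{1+\nu_t}{n-t}=1-\frac m{n-t}\Big(1+\min\Big\{\frac{\tan\tau}y,\frac{1-t}{n-1}\Big\}\Big)$$
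are nonincreasing in $\tau$ and in $t$. (When the minimum is attained at its second entry, the latter quantity equals $\frac1{n-1}$.) It follows that $1/F_t$ is nonincreasing in $\tau$, and that it decreases by at least $t_2-t_1$ when $t$ increases from $t_1$ to $t_2$. Moreover,
\begin{equation}\label{Dbounds}
\frac{1-t}{n-1}\,y^2+n-t-1<\frac1{F_t}\le(1-t)y^2+\om n .
\end{equation}

Consequently $\underline\tau_j$ is nondecreasing in $j$, and $\underline\tau_j\le\overline\tau_j$. Since $F_t(y,\tau)\le F_t(y,\pi/2)$ for all $\tau$, the sequence $\overline\tau_j$ is nonincreasing for $j\ge1$. By induction, all these functions are continuous and nondecreasing in $t$.

Let $\Psi$ be $\underline\Psi_j$ or $\overline\Psi_j$, with $j\ge1$. Then $\Psi$ is continuous by dominated convergence, and
\begin{equation}\label{slope}
\Psi(t_2)-\Psi(t_1)\ge(t_2-t_1)\int_0^\infty\frac{dy}{(y^2+\om n)^2}\qquad(t_1<t_2).
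\end{equation}
By \eqref{Dbounds}, $\Psi(0)<\pi/2$ and $\Psi(t)\to\infty$ as $t\to1$. Thus the roots exist, are unique and positive, and are monotone in $j$.

Now take $t=d$. By \eqref{Y}, $Y$ is a decreasing bijection from $(0,\pi/2)$ onto $(0,\infty)$. Put $\tau_*(y)=\pi/2-Y^{-1}(y)$. The inequality $H\ge0$ says that $\tan\tau_*(y)\le y/k$, so $\nu_d(Y,\tau_*(Y))=\nu$. Hence \eqref{Y} states that $\tau_*$ is a fixed point of \eqref{iter}. It follows that $\underline\tau_j\le\tau_*\le\overline\tau_j$, and so
$$\underline\Psi_j(d)\le\frac\pi2\le\overline\Psi_j(d).$$
This is the inequality $\underline d_j\le d\le\overline d_j$.

It remains to prove convergence. From \eqref{r} we get $|\partial_\eta r|\le y^2/2$, so $0<\partial_\nu D_d\le\om y^2$. Also, $\nu_d$ is Lipschitz in $\tau$ with constant $m(1+y^2/k^2)/y$. By \eqref{Dbounds}, $F_d$ is then Lipschitz in $\tau$ with constant $M/(1+y)$, for some $M=M(n,\om)>0$. Induction gives
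$$\overline\tau_j(y)-\underline\tau_j(y)\le\frac\pi2\,\frac{(M\log(1+y))^j}{j!}.$$
Since $F_d\le k/y^2$, the difference $\overline\Psi_j(d)-\underline\Psi_j(d)$ exceeds the left hand side by at most $k/y$. Choosing $y$ so that $M\log(1+y)=j/(2e)$, we obtain
$$\overline\Psi_j(d)-\underline\Psi_j(d)\le\frac\pi2\,2^{-j}+\frac{k}{e^{j/(2eM)}-1}.$$
Together with \eqref{slope}, this gives the bound on $\overline d_j-\underline d_j$. The last assertion follows from (K2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $\beta>\om n$ the conclusion follows from (K2) and (K3). Otherwise write $\beta=\om(n-t)$ with $0\le t<1$. In $\overline\Psi_1(t)$ we have $\nu_t=\frac{1-t}{n-1}$ and $\frac{1+\nu_t}{n-t}=\frac1{n-1}$. Let $E=\om+\frac1{n-1}$ and substitute
$$y=\frac{\sqrt\om\,(1-v^2)}{Ev},\qquad\hbox{so that}\qquad r=\frac{\om(1-v^2)}{E}.$$
This transforms $\overline\Psi_1(t)$ into the integral in \eqref{first}. Hence \eqref{first} gives $t\le\underline d_1\le d$, that is, $p\le p^*$.
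\end{proof}

\section{An explicit corrector and a Liouville type theorem}

For large $n$, the term $(\om-1)Bq$ in \eqref{H} concentrates in a layer of width $1/n$ at $\theta=\pi/2$. We remove it by adding to $H$ an explicit function of
$$g=r/Y,$$
which is the slope of the first eigenvector in \eqref{hess}.

Put $s=\sigma g^2$ and $\xi=\ep g^2$. By \eqref{r} and the definitions of $H$ and $\nu$,
\begin{equation}\label{rel}
q=s+\sigma\eta r,\qquad ar=(n-1)Cg+agH,\qquad \nu r=Cg+agH .
\end{equation}
In particular $0<s<q<1$, $Cg\le\frac{ar}{n-1}$ and $gH\le1$. Also $g\to\sqrt\om$ as $\theta\to\pi/2$. Define
$$
S=\int_0^g\frac{\ep(1+\sigma v^2)}{1+\ep v^2}\,dv=\ep gA,\qquad A=\int_0^1\frac{1+sv^2}{1+\xi v^2}\,dv,\qquad Z=H+S .
$$
Then $Z\ge0$, $Z=o(C)$ as $\theta\to0$, and an integration gives
\begin{equation}\label{S0}
Z(\pi/2)=S(\pi/2)=S_0:=\sqrt{\pi/2}\;c,\qquad\hbox{where }\ c:=\kappa/\om .
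\end{equation}
By \eqref{kappa}, $1.06\,\ep<c<1.26\,\ep$. Since $A\ge\arctan(\sqrt\xi)/\sqrt\xi$ and $s-\xi=(2-\om)s\le\sigma s$, we also have
\begin{equation}\label{A}
(1+\xi)^{-1/2}\le A\le1+\sigma s/3 .
\end{equation}

\begin{lemma}\label{L3}
The function $Z$ satisfies
\begin{equation}\label{Z}
Z'+nCZ+aH^2=\gamma+\mathcal F,\qquad Z'+nCZ+aZ^2=\gamma+\mathcal E,
\end{equation}
where
\begin{gather}
\mathcal F/\ep=as-r+nCgA-R,\qquad \mathcal E/\ep=as-r+(a+\nu)rA+a\xi A^2-R,\label{EF}\\
R=\frac{s+sr(\nu-\ep a\eta)-\sigma am\,g^2CH/B}{1+\xi}.\nonumber
\end{gather}
Moreover,
\begin{equation}\label{signs}
\mathcal E\ge-\ep d,\qquad \mathcal F\le\ep\Big(q+\frac1{n-1}-d\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=1/g-\sigma g$ and $\Theta=1+\sigma(1+a)/B$. By \eqref{rel},
$$X=\frac{1-s}g=(1+\sigma\eta)Y=\Theta Y-\frac{\sigma mC}B .$$
Hence $-X'=\Theta D-\sigma m(1+C^2)/B$. We insert \eqref{Y} and use the identities
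\begin{align*}
\Theta(B-1)-\sigma m/B&=B-1+\sigma a,\\
\Theta(\om-1)Bq&=\ep\big(Bg^2+1+a-(a-\nu)r\big),\\
\Theta\nu Y^2-\sigma mC^2/B&=\nu XY+\sigma amCH/B .
\end{align*}
They follow from $B=m+1+a$, from $\om q=g^2+\eta r$ and from $\nu Y-C=aH$, respectively. The result is
$$-X'=B(1+\xi)+a-\sigma-\ep(a-\nu)r+\nu XY+\sigma amCH/B .$$
By the definition of $S$, we have $S'=-\ep g^2X'/(1+\xi)$. Furthermore,
$$
g^2XY=r(1-s),\qquad g^2-\xi r=s(1+\xi)+\ep s\eta r,\qquad (\om-1)Bq=\ep\big(Bg^2+(1+\nu)r\big).
$$
Combining these formulas yields
$$S'-(\om-1)Bq=\ep\,(as-r-R).$$
Adding this to \eqref{H} gives the first equation in \eqref{Z}. The second follows on adding $aS(2H+S)=\ep(2agHA+a\xi A^2)$, because $nCg+2agH=(a+\nu)r$.

We turn to \eqref{signs}. The inequality $\nu\ge\frac a{n-1}$ is equivalent to $\nu\ge a\eta$, so $0\le\nu-\ep a\eta\le\nu$. Using also $\sigma\le\frac1{1+\xi}\le A$ and $\sigma mCg/B\le1$, we find
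$$\sigma s-agHA\le R\le s+\nu rA .$$
The upper bound on $R$ gives
$$\mathcal E/\ep\ge-d(r+s)+a\big[r(A-1)+\xi A^2\big].$$
Here $r+s<1$. The bracket is clearly nonnegative if $A\ge1$. If $A<1$, it is at least $A-1+\xi A^2\ge0$, by \eqref{A}. This proves the bound on $\mathcal E$.

The lower bound on $R$, together with $nCg+agH=ar+Cg\le\frac{nar}{n-1}$ and \eqref{A}, gives
\begin{align*}
\mathcal F/\ep&\le(a-\sigma)s-r+\frac{nar}{n-1}\Big(1+\frac{\sigma s}3\Big)\le as+r\Big(\frac a{n-1}-d\Big)\\
&\le aq+\frac1{n-1}-d(1-q).
\end{align*}
Since $a+d=1$, this is the bound on $\mathcal F$.
\end{proof}

We shall use the Wallis integrals
$$J_z=\int_0^{\pi/2}\sin^z\theta\,d\theta=\frac{\sqrt\pi}2\,\frac{\Gamma(\frac{z+1}2)}{\Gamma(\frac z2+1)} .$$
They satisfy $zJ_zJ_{z-1}=\pi/2$ for $z>0$. For integer $n$, the quantity $(2n+1)J_n^2$ increases when $n$ is replaced by $n+2$, and it tends to $\pi$. This gives the classical bounds
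\begin{equation}\label{wallis}
\frac1n\sqrt{\frac{\pi(n-1/2)}2}<J_n<\sqrt{\frac\pi{2n+1}} .
\end{equation}

The unperturbed Riccati equation can be solved explicitly. The hypergeometric function
$$w={}_2F_1\Big(\frac d2,\frac{n-d}2;\frac{n+1}2;\sin^2\theta\Big)$$
is positive and increasing, and it solves $w''+nCw'=d(n-d)w$. Thus $W=w'/(aw)\ge0$ satisfies
\begin{equation}\label{W}
W'+nCW+aW^2=\gamma,\qquad W(0)=0,\qquad W(\pi/2)=\frac2\pi\,\gamma J_dJ_{n-d}.
\end{equation}
The last value comes from Gauss's connection formula at the point $1$, which gives
$$\frac{w'}{w}\Big(\frac\pi2\Big)=2\,\frac{\Gamma(\frac{d+1}2)\,\Gamma(\frac{n-d+1}2)}{\Gamma(\frac d2)\,\Gamma(\frac{n-d}2)} .$$

\begin{lemma}\label{L4}
For every $n\ge2$,
$$
G(d):=\frac2\pi\,d\Big(\frac{n-1}{1-d}+\sigma\Big)J_dJ_{n-d}\le S_0\le J_n\Big(\frac{(n-\ep)d}{1-d}+\sigma d+\frac\ep{n-1}\Big).
$$
\end{lemma}

\begin{proof}
Let $\vartheta=1-\ep a/B\in(0,1)$, so that $\vartheta\gamma=\gamma-\ep d=d\big(\frac{n-1}a+\sigma\big)$. By \eqref{Z}, \eqref{signs} and \eqref{W}, the function $U=Z-\vartheta W$ satisfies
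$$U'+\big(nC+a(Z+\vartheta W)\big)U\ge0 .$$
Therefore $U\sin^n\theta\,\exp\big(-a\int_\theta^{\pi/2}(Z+\vartheta W)\big)$ is nondecreasing. It tends to $0$ as $\theta\to0$, so $U(\pi/2)\ge0$. This is the first inequality.

For the second, write $\langle f\rangle=J_n^{-1}\int_0^{\pi/2}f\sin^n\theta\,d\theta$. Integrating \eqref{H} and the first equation in \eqref{Z} against $\sin^n\theta$, we get
\begin{equation}\label{means}
\gamma=a\langle H^2\rangle+(\om-1)B\langle q\rangle,\qquad \frac{S_0}{J_n}=\gamma+\langle\mathcal F\rangle-a\langle H^2\rangle .
\end{equation}
The first identity gives $\ep\langle q\rangle\le\sigma d/a$. The second, with \eqref{signs}, then gives
$$\frac{S_0}{J_n}\le\gamma+\frac{\sigma d}a+\frac{\ep}{n-1}-\ep d .$$
Since $\gamma=(n-1)d/a+d$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (K2) it suffices to prove that $c/b<d<c/\ell$, where $b=\sqrt n+3/2$ and $\ell=\sqrt{n-1}$.

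\emph{Lower bound.} Suppose that $d\le c/b$. By \eqref{S0} and \eqref{wallis}, $S_0/J_n>c\sqrt n$. Lemma \ref{L4} and the bounds $1.06\,\ep<c<1.26\,\ep$ then give
$$\sqrt n<\frac{n-\ep}{b-1.26\,\ep}+\frac{1-\ep}b+\frac1{1.06\,(n-1)} .$$
The right hand side is convex in $\ep\in[0,1]$, because $1.26\,n\ge b$ for $n\ge3$. At $\ep=0$ and $\ep=1$ it equals, respectively,
$$
\sqrt n-\frac32+\frac{13}{4b}+\frac1{1.06\,(n-1)}\qquad\hbox{and}\qquad
\sqrt n-0.24-\frac{0.9424}{\sqrt n+0.24}+\frac1{1.06\,(n-1)} .
$$
For $n\ge3$, the first value is at most $\sqrt n-1.5+1.006+0.472<\sqrt n$. The second is also less than $\sqrt n$, since $n-1\ge\sqrt n+0.24$. This is a contradiction.

\emph{Upper bound.} The function $G$ is increasing on $[0,1)$, because $zJ_z=\pi/(2J_{z-1})$ is increasing. By Lemma \ref{L4}, it is enough to show that $G(t)>S_0$ for $t=c/\ell<1$.

Jensen's inequality gives $J_t\ge\frac\pi2\,2^{-t}$, and clearly $J_{n-t}\ge J_n$. Hence
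$$G(t)\ge tJ_nN,\qquad\hbox{where }\ N=2^{-t}\Big(\frac{n-1}{1-t}+\sigma\Big).$$
Since $S_0=t\ell\sqrt{\pi/2}$, by \eqref{wallis} it suffices that $N\ge n\sqrt{1-\frac1{2n-1}}$. This holds if
\begin{equation}\label{need}
N\ge n-\frac{n}{4n-2}.
\end{equation}
On $[0,1]$, Taylor's formula gives $2^{-t}\ge1-0.7\,t$ and $2^{-t}\ge(1-t)(1+0.3\,t+0.5\,t^2)$. Therefore
$$N\ge n-\ep+0.5\,c^2+\Big(0.3\,\ell-\frac{0.7\,(1-\ep)}\ell\Big)c .$$
The last parenthesis is increasing in $\ell$. It is at least $-0.071+0.494\,\ep$ for $n=3$, and at least $0.115+0.404\,\ep$ for $n\ge4$. Using again $1.06\,\ep<c<1.26\,\ep$, we obtain
\begin{align*}
N&\ge3-1.09\,\ep+1.08\,\ep^2>3-0.3 &&\hbox{if } n=3,\\
N&\ge n-0.88\,\ep+0.98\,\ep^2>n-0.25 &&\hbox{if } n\ge4 .
\end{align*}
In both cases \eqref{need} follows.
\end{proof}

\begin{remark}
In low dimensions, Corollary \ref{C1} and Lemma \ref{L4} are more precise than Theorem \ref{T1}. For example, let $n=3$ and $\om=2$, where (K3) gives $1.4\le p^*\le1.5$. The integral in \eqref{first} is approximately $1.565$ at $\beta=5.46$, and $G(0.35)\approx0.718>S_0=1/\sqrt2$. These values give $1.448<p^*<1.466$.
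\end{remark}

\section{The critical exponent in large dimension}

In this section $n\ge3$, and all implied constants are absolute. By Theorem \ref{T1}, $d=O(\ep n^{-1/2})$ and $d<0.9$. Hence $\gamma=O(\ep\sqrt n)$ and $k=n(1+O(n^{-1/2}))$.

\begin{proof}[Proof of Theorem \ref{T3}]
Subtracting \eqref{W} from the second equation in \eqref{Z} and integrating, we obtain
\begin{equation}\label{exact}
S_0-W\Big(\frac\pi2\Big)=\int_0^{\pi/2}\varrho\,\mathcal E\,d\theta,\qquad
\varrho=\sin^n\theta\,\exp\Big(-a\int_\theta^{\pi/2}(Z+W)\Big).
\end{equation}

\emph{Step 1: pointwise estimates.} By \eqref{A} and $S\le S_0$, the quantities $s$, $|A-1|$ and $\xi A^2=S^2/\ep$ are all $O(\min\{1,g^2\})$. Recall that $Cg\le\frac1{n-1}$, $gH\le1$ and $\nu r=Cg+agH$. Then \eqref{EF} gives
\begin{equation}\label{Eexp}
\mathcal E/\ep=gH+O\big(n^{-1/2}+\min\{1,g^2\}\big),\qquad\hbox{with }\ g\le\frac1{(n-1)C}.
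\end{equation}
In particular $\mathcal E=O(\ep)$, so $(Z\sin^n\theta)'\le O(\ep\sqrt n)\sin^n\theta$. The same bound holds for $W$. Since $\sin(\theta-v)\le\sin\theta\cos v$ for $0\le v\le\theta$, we have $\int_0^\theta\sin^nv\,dv\le J_n\sin^n\theta$. It follows that
\begin{equation}\label{Zbound}
0\le H\le Z=O(\ep),\qquad W=O(\ep).
\end{equation}

\emph{Step 2: the integral in \eqref{exact}.} We have $\varrho\le\sin^n\theta$, $J_n=O(n^{-1/2})$ and $|d\theta|\le|dC|$. So the error term in \eqref{Eexp} contributes $O(1/n)$ to $\int\varrho\,\mathcal E/\ep$. The term $gH$ contributes $O(1/n)$ on $\{C\le1/n\}$, where $gH\le1$. It also contributes $O(1/n)$ on $\{C\ge n^{-1/2}\}$, where $gH=O(n^{-1/2})$.

In the remaining range $1/n\le C\le n^{-1/2}$, put $e_n(C)=\sqrt n\,C+1/(nC)$, and note that $n^{-1/2}\le e_n\le2$. For $C\le n^{-1/2}$, \eqref{Z} and \eqref{Zbound} give $Z'=O(\sqrt n)$. Since $S=O(g)$, we deduce that
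$$H=S_0+O(e_n).$$
Next, $Y=kC+H$, and $r=1-O(g^2+1/n)$ by \eqref{rel}. Thus
$$g=\frac rY=\frac{1+O(e_n)}{nC},\qquad\hbox{and also}\qquad \frac\varrho{1+C^2}=1+O(e_n).$$
This range therefore contributes
$$\int_{1/n}^{1/\sqrt n}\frac{S_0+O(e_n(C))}{nC}\,dC=\frac{S_0\log n}{2n}+O\Big(\frac1n\Big).$$
As $S_0\ge\ep$, identity \eqref{exact} becomes
$$W\Big(\frac\pi2\Big)=S_0\Big(1-\frac{\ep\log n}{2n}+O\Big(\frac1n\Big)\Big).$$

\emph{Step 3: conclusion.} We have $\frac2\pi J_d=1-d\log2+O(d^2)$ and $(n-d)J_{n-d}=\sqrt{\pi n/2}\,(1+O(1/n))$. By \eqref{W},
$$W\Big(\frac\pi2\Big)=\sqrt{\frac{\pi n}2}\;d\,\Big(1+(1-\log2)\,d+O\Big(\frac1n\Big)\Big).$$
Comparing the two expressions and using \eqref{S0}, we first get $d=c/\sqrt n+O(1/n)$, and then
$$d=\frac c{\sqrt n}\Big(1-(1-\log2)\frac c{\sqrt n}-\frac{\ep\log n}{2n}+O\Big(\frac1n\Big)\Big).$$
Multiplying by $\om$ completes the proof.
\end{proof}

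\begin{corollary}\label{C2}
Fix $\om>1$. There is no nonzero real polynomial $P$ in two variables such that $P(n,p^*)=0$ for infinitely many dimensions $n$.
\end{corollary}

\begin{proof}
Otherwise, for infinitely many $n$, the number $\delta=\om n-1-2/(p^*-1)$ would be given by one convergent Puiseux series in $1/n$. Subtract from this series the first two terms of the expansion in Theorem \ref{T3}. The remainder either vanishes identically or is asymptotic to a nonzero multiple of a power of $n$. By Theorem \ref{T3}, however, it is asymptotic to a nonzero multiple of $n^{-3/2}\log n$.
\end{proof}

\begin{remark}
The same formulas give the first variation of the exponent at the Laplacian. Fix $n\ge3$ and let $\om\to1$. By \eqref{Zbound} we have $H=O(\ep)$, so $Y\to(n-1)C$ and $\eta\to\frac1{n-1}$. The first identity in \eqref{means} and dominated convergence then give
$$\lim_{\om\to1}\frac\delta{\om-1}=1-\frac{n-1}2\Big\langle C\sqrt{n^2C^2+4}-nC^2\Big\rangle .$$
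For $n=3$ this limit equals $3/5$, so that $\alpha=2+\frac{12}5(\om-1)+o(\om-1)$.
\end{remark}

\end{document}
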